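\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Large deviations for the Anderson Hamiltonian]{Anderson Hamiltonian with white noise potential:\\ overcrowding and large deviations of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Anderson Hamiltonian with white noise potential on a bounded open set $D\subset\R^d$, $d=2,3$. We prove that it has at least $n$ eigenvalues below a fixed energy with probability $\exp(-(\kappa_d+o(1))|D|^{1-4/d}n^{4/d})$. The constant $\kappa_d$ is given by a variational problem over periodic potentials, and it is strictly smaller than the semiclassical prediction. We also establish the large deviation principles behind Weyl's law and behind the convergence to the integrated density of states, and we identify the tail of a Riesz mean of the eigenvalues in terms of the optimal Lieb--Thirring constant. The proofs combine Borell's inequality with a translation estimate which is uniform in the regularization of the noise.
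\end{abstract}

\keywords{Anderson Hamiltonian, white noise, large deviations, Weyl's law, integrated density of states, Lieb--Thirring inequality, Gaussian isoperimetry.}

\maketitle

\section{Introduction}

This article deals with the random Schr\"odinger operator
\begin{equation}\label{e.H}
H_D=-\Delta+\xi \quad\text{on } L^2(D),
\end{equation}
where $\xi$ is a Gaussian white noise on $\R^d$ with $d\in\{2,3\}$, $D$ is a nonempty bounded open set, and Dirichlet boundary conditions are imposed. After an additive renormalization, \eqref{e.H} defines a self-adjoint operator with discrete spectrum $\lambda_1\le\lambda_2\le\cdots$; see \cite{AC,GUZ,La,MvZ}. We are interested in its counting function
\[
N_D(E)=\#\{j:\lambda_j\le E\},\qquad E\in\R .
\]

The typical behavior of $N_D$ is described by two laws of large numbers \cite{Ma,MvZ,Mo}. Let $w_d$ be the volume of the unit ball divided by $(2\pi)^d$, and let $Q_R=(0,R)^d$. The first one is Weyl's law: almost surely, as $\mu\to\infty$,
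\begin{equation}\label{e.weyl}
\nu_\mu(E):=\frac{N_D(\mu E)}{\mu^{d/2}|D|}\longrightarrow w_d\,E_+^{d/2}.
\end{equation}
The second one states that, as $R\to\infty$,
\begin{equation}\label{e.ids}
\bar\nu_R(E):=R^{-d}N_{Q_R}(E)\longrightarrow \mathbf N(E)
\end{equation}
almost surely at the continuity points of a deterministic function $\mathbf N$, called the integrated density of states.

Our aim is to find the probability that the spectrum departs from this behavior. There are three reasons to do so.
\begin{enumerate}[wide,label=(\roman*)]
\item The simplest such question concerns overcrowding: how unlikely is it that $H_D$ has $n$ negative eigenvalues? To our knowledge, even the order of magnitude of the logarithm of this probability was unknown for $d\ge2$.
\item In dimension one, large deviations of the counting functions of white noise operators govern the limiting point processes of random matrix theory and the lower tail of the KPZ equation \cite{HV,Ts,Zh}. These works count eigenvalues by means of one-dimensional diffusions, a tool which is not available for $d\geq 2$.
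\item In order to average the partition function of a Fermi gas over the noise, one needs exponential moments of sums over the whole spectrum.
\end{enumerate}

Some definitions are needed to state the results. Let $\cm$ be the set of nondecreasing right-continuous functions $\R\to[0,\infty)$, with the topology of convergence at continuity points. It has a metric $\dd$, described in Section~\ref{s.M}. Let $\cp$ be the set of bounded measurable functions on $\R^d$ which are $\ell\Z^d$-periodic for some $\ell>0$. For $V\in\cp$ we write $[V]^2$ for the mean value of $V^2$, and $\nu_V\in\cm$ for the integrated density of states of $-\Delta+V$. Finally we set $\gamma=2-d/2$ and call $L_d$ the optimal constant in the Lieb--Thirring inequality
\begin{equation}\label{e.LT}
\operatorname{Tr}(-\Delta+V)_-^{\gamma}\le L_d\int_{\R^d}V_-^2,\qquad V\in L^2(\R^d).
\end{equation}
Our main result gives both the exponent and the constant for overcrowding.

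\begin{theorem}\label{t.main}
For every $E\in\R$ we have
\begin{equation}\label{e.main}
\lim_{n\to\infty}n^{-4/d}\log\PP\big(N_D(E)\ge n\big)=-\kappa_d\,|D|^{1-4/d},
\end{equation}
where $\kappa_d=\frac12\inf\{[V]^2: V\in\cp,\ \nu_V(0)\ge1\}$. Moreover
\begin{equation}\label{e.kappa}
\tfrac12(4L_d)^{-4/d}\le\kappa_d<\tfrac12\,w_d^{-4/d}.
\end{equation}
\end{theorem}

The right-hand side of \eqref{e.kappa} is the value obtained by lowering the noise uniformly on $D$ until Weyl's formula predicts $n$ bound states. This natural strategy is therefore not optimal. It is cheaper to modulate the noise at the scale $n^{-1/d}$, which is a form of the Peierls instability \cite{Pe,Ko}. Theorem~\ref{t.main} is a consequence of the first of the following two large deviation principles.

\begin{theorem}\label{t.ldp}
\emph{(a)} As $\mu\to\infty$, the family $\nu_\mu$ satisfies a large deviation principle in $\cm$ with speed $|D|\mu^2$ and good rate function
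\begin{equation}\label{e.I}
I(\nu)=\lim_{\eta\downarrow0}\ \inf\big\{\tfrac12[V]^2:\ V\in\cp,\ \dd(\nu_V,\nu)<\eta\big\}.
\end{equation}
This function vanishes only at $E\mapsto w_dE_+^{d/2}$.

\emph{(b)} As $R\to\infty$, the family $\bar\nu_R$ satisfies a large deviation principle in $\cm$ with speed $R^d$ and a convex good rate function $J$, which vanishes only at $\mathbf N$.
\end{theorem}

The same method shows that the Lieb--Thirring constant is an exact tail rate.

\begin{theorem}\label{t.LT}
Let $\Sigma=\sum_j(\lambda_j)_-^\gamma$. Then
\begin{equation}\label{e.tail}
\lim_{x\to\infty}\frac1x\log\PP(\Sigma> x)=-\frac1{2L_d}.
\end{equation}
If $d=2$ and $E_F\in\R$, the partition function $Z_\beta=\prod_j(1+e^{-\beta(\lambda_j-E_F)})$ has finite expectation for $0<\beta<1/(2L_2)$ and infinite expectation for $\beta>1/(2L_2)$.
\end{theorem}

Let us compare these statements with what is known for $d\ge 2$.
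\begin{enumerate}[wide,label=(\alph*)]
\item For a \emph{fixed} index $n$, the probability of $\{\lambda_n\le-x\}$ decays like $\exp(-\Theta(x^\gamma))$ \cite{AC,La}. For $n=1$ the constant was found in \cite{CvZ,HL}, from small noise large deviations of the enhanced noise. These results do not cover an index which grows with the deviation.
\item The closest work on the counting function is by Matsuda and van Zuijlen \cite{MvZ}, who prove \eqref{e.weyl}, \eqref{e.ids} and the finiteness of polynomial moments. We obtain exponential moments of all orders, and the exponential rates of decay behind both limits. Typical fluctuations are a different matter, and we refer to \cite{DGL} for recent results and questions on them.
\item By \cite{CvZ,HL}, the single term $(\lambda_1)_-^\gamma$ satisfies \eqref{e.tail} with $L_d$ replaced by the one-bound-state constant. For $d=2$, Theorem~\ref{t.LT} thus shows that $\Sigma$ and $(\lambda_1)_-$ have the same tail rate if and only if the Lieb--Thirring conjecture holds for the sum of eigenvalues in the plane. See \cite{FI} for the status of that conjecture, and \cite{FGL} for related optimization problems over periodic potentials.
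\end{enumerate}
We do not compute $\kappa_d$ or $J$ in closed form, and the case $\beta=1/(2L_2)$ is left undecided.

The proofs rest on a translation estimate. We construct a set of noises of probability at least $1/2$ with the following property: if one of them is translated by any $h\in L^2$, however large, the resulting counting function is comparable to that of $-\Delta+h$, with constants independent of $h$. By Borell's inequality, up to probability $e^{-r^2/2}$ every noise is such a translate with $\|h\|_2\le r$. Since $h$ creates only $O(\|h\|_2^{d/2})$ eigenvalues and $d<4$, the tail is better than exponential. This way of bounding a counting variable is due to Cass, Litterer and Lyons \cite{CLL}, in the context of rough paths. Like Le\'on, Liu and Tindel \cite{LLT}, we apply it to an approximating family, with reference sets whose probability does not degenerate. The derivation of large deviation upper bounds from isoperimetry is classical \cite{Le}, and our comparison of quadratic forms builds on the one used for Weyl's law in \cite{MvZ}. In order to get sharp constants, we must also control arbitrary potentials which are only bounded in mean square. We do so by cutting them into cubes and reassembling the cubes into a periodic potential.

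Section~\ref{s.2} collects the preliminary material. The translation estimate, the integrability of the counting function and Theorem~\ref{t.LT} are proved in Section~\ref{s.3}. Section~\ref{s.4} contains the proofs of Theorems~\ref{t.main} and~\ref{t.ldp}.

\begin{notation}
The letters $U,G,S$ stand for bounded open subsets of $\R^d$. We write $x_\pm=\max(\pm x,0)$ and $[V]_U=(|U|^{-1}\int_UV^2)^{1/2}$. The closed unit ball of $L^2(\R^d)$ is denoted by $\cb$. The constants $c,C$ may change from one line to the next.
\end{notation}

\section{Preliminary results}\label{s.2}

\subsection{Elements of spectral theory}
Since $d\le3$, a real potential $V\in L^2(U)$ is infinitesimally form bounded with respect to the Dirichlet Laplacian on $U$, and $-\Delta+V$ has discrete spectrum. Let $n_U(V,E)$ be the number of its eigenvalues in $(-\infty,E]$. This is the maximal dimension of a subspace of $H^1_0(U)$ on which $\int|\nabla u|^2+(V-E)u^2\le0$. In particular it is nondecreasing in $U$. We set
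\[
\nu_{U,V}=|U|^{-1}n_U(V,\cdot)\in\cm .
\]
The constant $L_d$ in \eqref{e.LT} is finite \cite{LT,FLW}. By domain monotonicity, \eqref{e.LT} also holds on $U$. It has the following consequences.

\begin{lemma}\label{l.count}
For $V\in L^2(U)$, $M>0$ and $E\in\R$ we have
\begin{equation}\label{e.count}
\nu_{U,V}(-M)\le L_dM^{-\gamma}[V]_U^2,\qquad \nu_{U,V}(E)\le4L_d\big([V]_U+E_+\big)^{d/2}.
\end{equation}
\end{lemma}
\begin{proof}
The first bound is immediate from \eqref{e.LT}. Applied to $V-E_+-M$, it gives $\nu_{U,V}(E)\le L_dM^{-\gamma}([V]_U+E_++M)^2$. It remains to let $M$ decrease to $[V]_U+E_+$.
\end{proof}

We also use localization in space. For $G\subset U$ and $r>0$, define the layer
\[
S_r(U,G)=\{x\in U:\operatorname{dist}(x,\R^d\setminus G)<2r\},
\]
which contains $U\setminus G$. For $k\in\Z^d$ let $C_k=k+(-1,1)^d$, and let $\Lambda(S)=\{k: C_k\cap S\neq\emptyset\}$.

\begin{lemma}\label{l.ims}
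Let $V\in L^2_{\rm loc}(\R^d)$ and $G\subset U$. Then for all $E$,
\begin{equation}\label{e.ims1}
n_G(V,E)\le n_U(V,E)\le n_G(V,E+3r^{-2})+n_{S_r(U,G)}(V,E+3r^{-2}).
\end{equation}
Furthermore, for every $S$,
\begin{equation}\label{e.ims2}
n_S(V,E)\le\sum_{k\in\Lambda(S)}n_{C_k}(V,E+8).
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi_i$ be Lipschitz functions with $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le b$, such that $\chi_iH^1_0(U)\subset H^1_0(U_i)$. The map $u\mapsto(\chi_iu)_i$ is an $L^2$-isometry, and we have the IMS formula $\sum\int|\nabla(\chi_iu)|^2=\int|\nabla u|^2+\sum\int|\nabla\chi_i|^2u^2$. Hence $n_U(V,E)\le\sum_in_{U_i}(V,E+b)$.

For \eqref{e.ims1} take $\sin\phi$ and $\cos\phi$, where $\phi=\frac\pi2\min(1,r^{-1}\operatorname{dist}(\cdot,\R^d\setminus G))$. For \eqref{e.ims2} take $\chi_k=\mathbf 1_{C_k}\prod_i\cos(\frac\pi2(x_i-k_i))$, for which $b=d\pi^2/4$.
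\end{proof}

\subsection{The space of counting functions}\label{s.M}
For $\eta\in(0,1]$, we say that $\nu,\nu'\in\cm$ are $\eta$-close if
\[
\nu(E)\le\nu'(E+\eta)+\eta\quad\text{and}\quad\nu'(E)\le\nu(E+\eta)+\eta\qquad\text{for all }|E|\le1/\eta .
\]
Let $\dd(\nu,\nu')$ be the infimum of such $\eta$, or $1$ if there is none. This is a variant of the L\'evy metric. The triangle inequality holds because $(\eta+\eta')^{-1}+\eta\le1/\eta'$ when $\eta+\eta'\le1$. Convergence for $\dd$ is convergence at the continuity points of the limit, and the map $\nu\mapsto\nu(E)$ is upper semicontinuous. By Helly's theorem, a pointwise bounded subset of $\cm$ is relatively compact. Observe also that $\eta$-closeness is preserved by convex combinations, so that balls are convex.

For $V\in\cp$, it is classical that $\nu_{Q_R,V}\to\nu_V$ in $\cm$ as $R\to\infty$, where $\nu_V$ is given by the Bloch--Floquet formula; see \cite[Section XIII.16]{RS}. In particular \eqref{e.count} yields
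\begin{equation}\label{e.countper}
\nu_V(E)\le4L_d([V]+E_+)^{d/2}.
\end{equation}

\subsection{The Anderson Hamiltonian}
We realize the noise as $\xi(\omega)=\omega$ on $\Omega=\mathcal S'(\R^d)$. Fix an even function $0\le\rho\in C_c^\infty(\R^d)$ with integral one, and write $f_\ep=\ep^{-d}\rho(\cdot/\ep)*f$. Given constants $c_\ep$, let $H_U^\ep$ be the Dirichlet operator associated with the form
\[
\ce_\ep(u)=\int_U|\nabla u|^2+(\xi_\ep+c_\ep)u^2,\qquad u\in H_0^1(U),
\]
and let $N^\ep_U$ be its counting function. The only input that we need from the theory of singular equations is the construction of \cite{MvZ}, which we state for white noise. The exponential transform in (ii) was used on the torus in \cite{GUZ}; see also \cite{MO}.

\begin{theorem}[\cite{MvZ}]\label{t.MvZ}
There are constants $c_\ep$ such that the following holds for every $U$, as $\ep\to0$.

\emph{(i)} $H^\ep_U$ converges in probability, in the norm resolvent sense, to a self-adjoint operator $H_U$ with discrete spectrum. Each eigenvalue converges in probability.

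\emph{(ii)} There exist $s\in(0,1)$, smooth random functions $W_\ep$ which converge locally uniformly in probability to a continuous function $W$, and random variables $Y_\ep$ which are bounded in probability as $\ep\to0$, such that
\begin{equation}\label{e.form}
\Big|\ce_\ep(e^{W_\ep}v)-\int_Ue^{2W_\ep}|\nabla v|^2\Big|\le Y_\ep\|v\|_{H^s}^2,\qquad v\in H^1_0(U).
\end{equation}
\end{theorem}

By (i), $N_U^\ep\to N_U$ in $\cm$ and $\Sigma^\ep\to\Sigma$ in probability, where $\Sigma^\ep$ is the analogue of $\Sigma$ for $H_D^\ep$. Hence upper bounds on the probability of open sets, and lower bounds on the probability of closed sets, pass to the limit. The law of $N_U$ is invariant under translations of $U$, and the counting functions of sets at positive distance from each other are independent. Finally, \eqref{e.ims1} and \eqref{e.ims2} hold almost surely with $N$ in place of $n(V,\cdot)$. Indeed, they hold for $N^\ep$, they pass to the limit along a subsequence for all but countably many $E$, and both sides are right-continuous.

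\subsection{Gaussian inequalities}
The Cameron--Martin space of $\xi$ is $L^2(\R^d)$.

\begin{lemma}\label{l.gauss}
Let $A\subset\Omega$ be a Borel set with $\PP(A)\ge1/2$.

\emph{(i)} Every event disjoint from $A+r\cb$ has probability at most $e^{-r^2/2}$.

\emph{(ii)} For $h\in L^2(\R^d)$ we have $\PP(A+h)\ge\frac12\exp(-\frac12\|h\|_2^2-\sqrt2\|h\|_2)$.
\end{lemma}
\begin{proof}
Item (i) is Borell's inequality \cite{Bo}, \cite[Theorem 4.3]{Le}. For (ii), the Cameron--Martin formula gives $\PP(A+h)=e^{-\|h\|_2^2/2}\,\EE[\mathbf 1_Ae^{-\xi(h)}]$. We conclude with Jensen's inequality and the bound $\EE[\xi(h)\mid A]\le\|h\|_2\,\PP(A)^{-1/2}$.
\end{proof}

\section{Uniform integrability of the counting function}\label{s.3}

\subsection{Translation of the noise}
For every $\omega\in\Omega$ and $h\in L^2(\R^d)$ we have
\[
H^\ep_D(\omega+h)=H_D^\ep(\omega)+h_\ep,\qquad \|h_\ep\|_2\le\|h\|_2 .
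\]
This is the reason for working with the regularized operator: no exceptional set depends on $h$. The next lemma is the key estimate of the paper.

\begin{lemma}\label{l.trans}
For each $\theta\in(0,1)$ there exist $K,\ep_0>0$ and Borel sets $A_\ep$ with $\PP(A_\ep)\ge1/2$, such that for all $\ep\le\ep_0$, $\omega\in A_\ep$, $h\in L^2(\R^d)$ and $E\in\R$,
\begin{equation}\label{e.trans}
n_D\big(h_\ep+\theta|h_\ep|,\,E-\theta|E|-K\big)\le N^\ep_D(E)(\omega+h)\le n_D\big(h_\ep-\theta|h_\ep|,\,E+\theta|E|+K\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta\in(0,1/10)$ be a small number, to be chosen in terms of $\theta$.

\noindent\emph{Step 1: The reference set.}
Apply Theorem~\ref{t.MvZ}(ii) with $U=D$. Let $g$ be a mollification of $W$ at a deterministic scale, so small that $\sup_D|W-g|\le\delta/2$ with probability at least $9/10$. We can then find $M$ and $\ep_0$ such that, for $\ep\le\ep_0$, the event
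\[
A_\ep=\Big\{\sup_D|W_\ep-g|\le\delta,\quad \sup_D(|g|+|\nabla g|)\le M,\quad Y_\ep\le M\Big\}
\]
has probability at least $1/2$. In the remainder of the proof, all random objects are evaluated at some $\omega\in A_\ep$.

\noindent\emph{Step 2: Comparison of forms.}
For $w\in H^1_0(D)$ set $v=e^{-g}w$ and $u=e^{W_\ep}v$. The map $w\mapsto u$ is a linear bijection of $H_0^1(D)$. With $\psi=e^{2(W_\ep-g)}\in[e^{-2\delta},e^{2\delta}]$ we have
\[
u^2=\psi w^2,\qquad \int_De^{2W_\ep}|\nabla v|^2=\int_D\psi\,|\nabla w-w\nabla g|^2 .
\]
Since $s<1$ and $g$ is bounded in $C^1$, interpolation gives $M\|v\|_{H^s}^2\le\delta\|\nabla w\|_2^2+C\|w\|_2^2$. Moreover $2|w\nabla g\cdot\nabla w|\le\delta|\nabla w|^2+\delta^{-1}M^2w^2$. Inserting these bounds into \eqref{e.form}, we get
\begin{equation}\label{e.cmp}
\big|\ce_\ep(u)-\|\nabla w\|_2^2\big|\le C_0\delta\|\nabla w\|_2^2+C_1\|w\|_2^2,
\end{equation}
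where $C_0$ is an absolute constant and $C_1$ depends only on $\delta,M,s$ and $d$.

\noindent\emph{Step 3: Conclusion.}
The form of $H_D^\ep(\omega+h)-E$, evaluated at $u$, is $\ce_\ep(u)+\int_D\psi(h_\ep-E)w^2$. Choose $\delta$ such that $C_0\delta\le1/2$ and $|\psi/(1\pm C_0\delta)-1|\le\theta$, and set $K=2C_1$. By \eqref{e.cmp}, this form lies between the two quantities
\[
(1\pm C_0\delta)\int_D\Big(|\nabla w|^2+\big(h_\ep-E\pm\theta|h_\ep|\pm\theta|E|\pm K\big)w^2\Big).
\]
Comparing the subspaces on which the three forms are nonpositive gives \eqref{e.trans}.
\end{proof}

\subsection{Exponential moments}
Our first application controls all energies at once. Define
\[
X=\sup_{E\ge0}\frac{N_D(E)}{(1+E)^{d/2}}=\sup_{j\ge1}\frac{j}{(1+(\lambda_j)_+)^{d/2}},
\]
and let $X^\ep$ be the same quantity for $H^\ep_D$.

\begin{proposition}\label{p.int}
There is a constant $C$ such that, for all $r\ge0$ and all small $\ep$,
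\begin{equation}\label{e.X}
\PP\big(X^\ep>C(1+r)^{d/2}\big)\le e^{-r^2/2},
\end{equation}
and the same bound holds for $X$. In particular $\EE[e^{tX}]<\infty$ for every $t>0$. Furthermore, for $t>0$ and $E\in\R$ there is a constant $C(t,E)$ such that, for every $S$,
\begin{equation}\label{e.vol}
\EE\big[e^{tN_S(E)}\big]\le\exp\big(C(t,E)\,\#\Lambda(S)\big).
\end{equation}
\end{proposition}

\begin{proof}
Take $\theta=1/2$ in Lemma~\ref{l.trans}. On $A_\ep+r\cb$, relations \eqref{e.trans} and \eqref{e.count} give, for all $E\ge0$,
\[
N_D^\ep(E)\le4L_d|D|\Big(\tfrac32r|D|^{-1/2}+\tfrac32E+K\Big)^{d/2}\le C(1+r)^{d/2}(1+E)^{d/2}.
\]
Thus \eqref{e.X} follows from Lemma~\ref{l.gauss}(i). It passes to the limit because $X$ is a lower semicontinuous function of the sequence of eigenvalues. Exponential moments are finite since $4/d>1$.

For \eqref{e.vol} we use \eqref{e.ims2}, and we split $\Lambda(S)$ into $3^d$ classes modulo $3\Z^d$. Within one class the variables $N_{C_k}(E+8)$ are independent and identically distributed. H\"older's inequality then gives \eqref{e.vol} with $C(t,E)=3^{-d}\log\EE[\exp(3^dtN_{C_0}(E+8))]$. This is finite by the first part, applied to $D=C_0$.
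\end{proof}

\subsection{Tail of the Riesz mean}
We now use Lemma~\ref{l.trans} with $\theta$ close to zero.

\begin{proof}[Proof of Theorem~\ref{t.LT}]
Fix $\theta\in(0,1)$, and recall that $\Sigma^\ep=\int_0^\infty N_D^\ep(-t)\,\gamma t^{\gamma-1}dt$.

\noindent\emph{Step 1: Upper bound.}
Let $\omega\in A_\ep$ and $\|h\|_2\le r$. By \eqref{e.trans},
\[
N_D^\ep(-t)(\omega+h)\le n_D\big(h_\ep-\theta|h_\ep|-K,\,-(1-\theta)t\big),\qquad t>0.
\]
Integrating in $t$ and applying \eqref{e.LT}, we find that on $A_\ep+r\cb$
\[
\Sigma^\ep\le x(r):=(1-\theta)^{-\gamma}L_d\big((1+\theta)r+K|D|^{1/2}\big)^2 .
\]
Therefore $\PP(\Sigma>x(r))\le e^{-r^2/2}$. Letting $r\to\infty$ and then $\theta\to0$ gives the upper bound in \eqref{e.tail}.

\noindent\emph{Step 2: Lower bound.}
Let $0<L<L_d$. Each min-max value is continuous with respect to $V\in L^2$, and it can be approximated by means of compactly supported test functions. By the optimality of $L_d$, we can thus find a ball $B$ and $0\ge V\in C_c^\infty(B)$ with $\|V\|_2=1$, whose first Dirichlet eigenvalues $e_1,\dots,e_m$ on $B$ are negative and satisfy $\sum_j|e_j|^\gamma>L$.

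Pick $x_0\in D$ and set $V^\sigma=\sigma^2V(\sigma(\cdot-x_0))$. For large $\sigma$ we have $x_0+\sigma^{-1}B\subset D$, so the $j$-th eigenvalue of $-\Delta+V^\sigma$ on $D$ is at most $\sigma^2e_j$. Take $h=V^\sigma/(1-\theta)$, whose norm is $\sigma^\gamma/(1-\theta)$. Since $h\le0$, we have $h_\ep+\theta|h_\ep|=(V^\sigma)_\ep\le V^\sigma+1$ for small $\ep$. On $A_\ep+h$, the first inequality in \eqref{e.trans} then yields
\[
\Sigma^\ep\ge(1+\theta)^{-\gamma}\sum_{j\le m}\big(\sigma^2|e_j|-K-1\big)_+^\gamma\ge(1+\theta)^{-\gamma}L\sigma^{2\gamma},
\]
provided that $\sigma$ is large. We apply Lemma~\ref{l.gauss}(ii), let $\ep\to0$, and then let $\sigma\to\infty$. This gives
\[
\liminf_{x\to\infty}\frac1x\log\PP(\Sigma\ge x)\ge-\frac{(1+\theta)^\gamma}{2L(1-\theta)^2}.
\]
Letting $\theta\to0$ and $L\to L_d$ proves \eqref{e.tail}.

\noindent\emph{Step 3: The partition function.}
Let $d=2$, so that $\gamma=1$. For all $\lambda\in\R$ we have
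\[
\big|\log(1+e^{-\beta(\lambda-E_F)})-\beta\lambda_-\big|\le Ce^{-\beta\lambda_+}.
\]
Consequently
\[
|\log Z_\beta-\beta\Sigma|\le C\int_0^\infty N_D(E)\,\beta e^{-\beta E}dE\le CX .
\]
By Proposition~\ref{p.int} and H\"older's inequality, $\EE[Z_\beta]$ is finite if $\EE[e^{\beta'\Sigma}]<\infty$ for some $\beta'>\beta$. Conversely, if $\EE[Z_\beta]$ is finite, then $\EE[e^{\beta'\Sigma}]<\infty$ for all $\beta'<\beta$. The claim now follows from \eqref{e.tail}.
\end{proof}

\section{Large deviations}\label{s.4}

The first two subsections are deterministic. They show that, on a large domain, the counting function of an arbitrary potential is close to the integrated density of states of a periodic potential of no larger cost.

\subsection{Stability of normalized counting functions}
The constants in the next lemma do not depend on the domain.

\begin{lemma}\label{l.stab}
Given $a>0$ and $\eta\in(0,1]$, there exist $r>0$ and $\delta\in(0,1/2]$ such that the following holds whenever $[V]_U\le a$.

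\emph{(i)} If $[V'-V]_U\le\delta$, then $\nu_{U,V}$ and $\nu_{U,V'}$ are $\eta$-close.

\emph{(ii)} If $G\subset U$ and $|S_r(U,G)|\le\delta|U|$, then $\nu_{U,V}$ and $\nu_{G,V}$ are $\eta$-close.
\end{lemma}

\begin{proof}
(i) Set $\tilde V=V+\delta^{-1}(V'-V)$. Then $[\tilde V]_U\le a+1$ and
\[
-\Delta+V'=(1-\delta)(-\Delta+V)+\delta(-\Delta+\tilde V).
\]
By the min-max principle and the first bound in \eqref{e.count},
\[
\nu_{U,V'}\big((1-\delta)E-\sqrt\delta\big)\le\nu_{U,V}(E)+\nu_{U,\tilde V}(-\delta^{-1/2})\le\nu_{U,V}(E)+L_d(a+1)^2\delta^{\gamma/2}.
\]
The same holds with $V$ and $V'$ exchanged and $a+2$ in place of $a+1$. It suffices to take $\delta$ small.

(ii) Choose $r$ with $3r^{-2}\le\eta$. Write $S=S_r(U,G)$ and $\sigma=|S|/|U|\le\delta$. We have $[V]_S\le a\sigma^{-1/2}$, so \eqref{e.ims1} and \eqref{e.count} give, for $|E|\le1/\eta$,
\[
\nu_{U,V}(E)\le\nu_{G,V}(E+\eta)+4L_d\Big(a\,\sigma^{2/d-1/2}+2\eta^{-1}\sigma^{2/d}\Big)^{d/2}.
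\]
The last term vanishes as $\delta\to0$, because $d<4$. In the other direction, $|G|\ge(1-\delta)|U|$, and hence
\[
\nu_{G,V}(E)\le(1+2\delta)\,\nu_{U,V}(E)\le\nu_{U,V}(E)+8L_d\delta(a+\eta^{-1})^{d/2}.
\]
Both error terms are at most $\eta$ for small $\delta$.
\end{proof}

\subsection{Reduction to periodic potentials}

\begin{lemma}\label{l.per}
\emph{(i)} Given $a>0$ and $\eta\in(0,1]$, there is $R_0$ with the following property. If $R\ge R_0$ and $[V]_{RD}\le a$, then there exists $V'\in\cp$ with $[V']\le a$ and $\dd(\nu_{RD,V},\nu_{V'})\le\eta$.

\emph{(ii)} If $V\in\cp$, then $\nu_{RD,V}\to\nu_V$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $r,\delta$ be given by Lemma~\ref{l.stab} for $(a,\eta/3)$, and fix $\ell\ge8dr/\delta$. We call cells the cubes $\ell z+Q_\ell$, $z\in\Z^d$. The points within distance $2r$ of the boundary of a cell occupy a fraction at most $\delta/2$ of it.

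\noindent\emph{Step 1: Cutting.}
Let $m$ be the number of cells contained in $RD$. Since $D$ is open, $m\ell^d/|RD|\to1$ as $R\to\infty$. Set $k=\lfloor m^{1/d}\rfloor$, and let $G$ be the union of $k^d$ of these cells. Then $p:=|G|/|RD|\to1$. For large $R$ we thus have $|S_r(RD,G)|\le\delta|RD|$, and Lemma~\ref{l.stab}(ii) gives
\begin{equation}\label{e.cut}
\dd(\nu_{RD,V},\nu_{G,V})\le\eta/3.
\end{equation}
For $V\in\cp$ we may take $a\ge\|V\|_\infty$ and let $\ell$ be a large multiple of the period. Then $\nu_{G,V}=\nu_{Q_\ell,V}$ is within $\eta/3$ of $\nu_V$, and (ii) follows.

\noindent\emph{Step 2: Reassembling.}
In the setting of (i) we have $[V]_G\le ap^{-1/2}$. Take $R$ so large that $a(p^{-1/2}-1)<\delta$. Truncating $\sqrt p\,V$ at a sufficiently high level, we obtain a bounded function $V_1$ with $[V_1]_G\le a$ and $[V-V_1]_G\le\delta$. By Lemma~\ref{l.stab}(i),
\begin{equation}\label{e.trunc}
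\dd(\nu_{G,V},\nu_{G,V_1})\le\eta/3 .
\end{equation}
Translate the $k^d$ cells of $G$, together with the restrictions of $V_1$, so that they tile $Q_{k\ell}$. Let $V'$ be the periodic extension of the resulting function. Then $[V']=[V_1]_G\le a$.

For an integer $j\geq 1$, let $G'$ be the union of the cells in $Q_{jk\ell}$. It consists of $j^d$ copies of each cell of $G$, so that $\nu_{G',V'}=\nu_{G,V_1}$. Lemma~\ref{l.stab}(ii) gives $\dd(\nu_{Q_{jk\ell},V'},\nu_{G,V_1})\le\eta/3$. We let $j\to\infty$ and combine the result with \eqref{e.cut} and \eqref{e.trunc}.
\end{proof}

\subsection{Deviations from Weyl's law}

\begin{proof}[Proof of Theorem~\ref{t.ldp}(a)]
Throughout the proof we set $R=\sqrt\mu$, and we define $\nu^\ep_\mu$ as in \eqref{e.weyl} with $N_D^\ep$ in place of $N_D$.

\noindent\emph{Step 1: The rate function.}
The function $I$ is lower semicontinuous by construction, and $I(\nu_V)\le\frac12[V]^2$. By \eqref{e.countper} its level sets are pointwise bounded, and hence compact. Lemma~\ref{l.stab}(i), applied on large cubes, shows that $\nu_V$ converges to $w_dE_+^{d/2}$ when $[V]\to0$. This function is therefore the only zero of $I$.

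\noindent\emph{Step 2: Rescaled translation estimate.}
Fix $a>0$ and $\eta\in(0,1)$. Let $\delta$ be given by Lemma~\ref{l.stab} for $(a,\eta/2)$, choose $\theta\le\min(\delta/a,\eta^2/8)$, and take $K$ and $A_\ep$ from Lemma~\ref{l.trans}. For $h\in L^2(\R^d)$ define
\[
V^{h,\ep}(x)=\mu^{-1}h_\ep(x/R),\qquad x\in RD.
\]
We claim that if $\mu\ge4K/\eta$, $\ep\le\ep_0$, $\omega\in A_\ep$ and $\|h\|_2\le a\mu|D|^{1/2}$, then
\begin{equation}\label{e.transfer}
[V^{h,\ep}]_{RD}\le a\qquad\text{and}\qquad\dd\big(\nu_\mu^\ep(\omega+h),\nu_{RD,V^{h,\ep}}\big)\le\eta .
\end{equation}
The first bound is a change of variables. Next write $V=V^{h,\ep}$. For $|E|\le2/\eta$ we have $\theta|E|+K/\mu\le\eta/2$, so after rescaling \eqref{e.trans} implies
\[
\nu_{RD,V+\theta|V|}(E-\eta/2)\le\nu^\ep_\mu(\omega+h)(E)\le\nu_{RD,V-\theta|V|}(E+\eta/2).
\]
By Lemma~\ref{l.stab}(i), both functions $\nu_{RD,V\pm\theta|V|}$ are $\eta/2$-close to $\nu_{RD,V}$. This proves \eqref{e.transfer}.

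\noindent\emph{Step 3: Upper bound.}
Let $F\subset\cm$ be closed with $\inf_FI>a^2/2>0$. The compact set $\mathcal K=\{I\le a^2/2\}$ is disjoint from $F$, so its distance to $F$ exceeds $2\eta$ for some $\eta>0$. By \eqref{e.transfer} and Lemma~\ref{l.per}(i), for large $\mu$ and all $\ep\le\ep_0$ we have $\dd(\nu^\ep_\mu,\mathcal K)\le2\eta$ on $A_\ep+a\mu|D|^{1/2}\cb$. We apply Lemma~\ref{l.gauss}(i) and let $\ep\to0$. This gives
\[
\PP(\nu_\mu\in F)\le\PP\big(\dd(\nu_\mu,\mathcal K)>2\eta\big)\le\exp\big(-\tfrac12a^2|D|\mu^2\big),
\]
which is the required upper bound.

\noindent\emph{Step 4: Lower bound.}
Fix $V\in\cp$ and $\eta>0$, and take $a>\|V\|_\infty$ and $h=\mu V(R\,\cdot)\mathbf 1_D$. By periodicity,
\[
\|h\|_2^2=([V]^2+o(1))\,|D|\mu^2\qquad\text{as }\mu\to\infty.
\]
For fixed $\mu$, we have $V^{h,\ep}\to V$ in $L^2(RD)$ as $\ep\to0$. Relation \eqref{e.transfer}, Lemma~\ref{l.stab}(i) and Lemma~\ref{l.per}(ii) thus show that $\dd(\nu_\mu^\ep,\nu_V)\le3\eta$ on $A_\ep+h$, for large $\mu$ and small $\ep$. We apply Lemma~\ref{l.gauss}(ii) and let $\ep\to0$, to get
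\[
\liminf_{\mu\to\infty}\frac1{|D|\mu^2}\log\PP\big(\dd(\nu_\mu,\nu_V)\le3\eta\big)\ge-\tfrac12[V]^2 .
\]
By \eqref{e.I}, every open set containing a point $\nu$ with $I(\nu)<\infty$ contains some $\nu_V$ with $\frac12[V]^2$ arbitrarily close to $I(\nu)$. The lower bound for open sets follows.
\end{proof}

\subsection{The overcrowding probability}

\begin{proof}[Proof of Theorem~\ref{t.main}]
For $V\in\cp$ and $\sigma>0$, the potential $V^\sigma=\sigma^2V(\sigma\,\cdot)$ satisfies $[V^\sigma]=\sigma^2[V]$ and $\nu_{V^\sigma}(0)=\sigma^d\nu_V(0)$. The definition of $\kappa_d$ therefore implies
\begin{equation}\label{e.scal}
[V]^2\ge2\kappa_d\,\nu_V(0)^{4/d}\qquad\text{for all }V\in\cp .
\end{equation}
Set $\mu=(n/|D|)^{2/d}$. Then $|D|\mu^2=|D|^{1-4/d}n^{4/d}$ and $\{N_D(E)\ge n\}=\{\nu_\mu(E/\mu)\ge1\}$. Fix $\eta\in(0,1/2)$ and take $n$ so large that $|E|/\mu\le\eta$.

\noindent\emph{Step 1: Upper bound.}
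The event of interest implies that $\nu_\mu$ belongs to the closed set $F=\{\nu:\nu(\eta)\ge1\}$. If $\nu\in F$ and $\dd(\nu_V,\nu)<\eta$, then $\nu_{V-2\eta}(0)=\nu_V(2\eta)\ge1-\eta$. Applying \eqref{e.scal} to $V-2\eta$, we get
\[
\inf_FI\ge\tfrac12\Big(\sqrt{2\kappa_d}\,(1-\eta)^{2/d}-2\eta\Big)_+^2 .
\]
The right-hand side tends to $\kappa_d$ as $\eta\to0$. Theorem~\ref{t.ldp}(a) gives the upper bound in \eqref{e.main}.

\noindent\emph{Step 2: Lower bound.}
Let $V\in\cp$ satisfy $\nu_V(0)\ge1$, and set $V'=V^\sigma-2\eta$ with $\sigma>1$. Since $\nu_{V'}(-2\eta)\ge\sigma^d>1$, every $\nu$ in some neighborhood of $\nu_{V'}$ satisfies $\nu(-\eta)\ge1$. By Theorem~\ref{t.ldp}(a),
\[
\liminf_{n\to\infty}\frac{\log\PP(N_D(E)\ge n)}{|D|\mu^2}\ge-\tfrac12\big(\sigma^2[V]+2\eta\big)^2 .
\]
We let $\eta\to0$ and $\sigma\to1$, and we optimize over $V$. This proves \eqref{e.main}.

\noindent\emph{Step 3: Bounds on $\kappa_d$.}
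The first inequality in \eqref{e.kappa} follows from \eqref{e.countper}. For the second one, consider
\[
V(x)=-1+2t\cos(2x_1),\qquad 0<t<1,
\]
for which $[V]^2=1+2t^2$. Let $e(k)$, $|k|\le1$, be the lowest Bloch eigenvalue of $-\partial^2+2t\cos(2x)$ on the line. Let $b$ be the volume of the unit ball of $\R^{d-1}$ divided by $(2\pi)^d$. Separating variables and keeping only the lowest band, we obtain
\begin{equation}\label{e.bloch}
\nu_V(0)\ge b\int_{-1}^1\big(1-e(k)\big)_+^{(d-1)/2}dk,\qquad\text{whereas}\qquad w_d=b\int_{-1}^1(1-k^2)^{(d-1)/2}dk .
\end{equation}
The function $e$ is even. For $k=1-q\in[0,1]$, the compression of the Bloch operator to the span of $e^{ikx}$ and $e^{i(k-2)x}$ is the matrix
\[
\begin{pmatrix}(1-q)^2&t\\ t&(1+q)^2\end{pmatrix}.
\]
Its lower eigenvalue is $1+q^2-\sqrt{4q^2+t^2}$. Hence
\[
1-e(k)\ge1-k^2+\varphi(q),\qquad\text{where}\quad \varphi(q)=\sqrt{4q^2+t^2}-2q\in[0,t].
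\]
For $q\ge t$ we have $\varphi(q)\ge t^2/(5q)$. In addition $(y+\varphi)^{(d-1)/2}\ge y^{(d-1)/2}+\varphi/3$ for $y,\varphi\in[0,1]$ and $d=2,3$. Inserting these estimates into \eqref{e.bloch} gives
\[
\nu_V(0)\ge w_d+c\,t^2\log(1/t).
\]
Owing to \eqref{e.scal},
\[
2\kappa_d\le(1+2t^2)\big(w_d+c\,t^2\log(1/t)\big)^{-4/d},
\]
and this is strictly less than $w_d^{-4/d}$ for small $t$.
\end{proof}

\subsection{Deviations of the integrated density of states}
In the large volume limit the noise is not a lower order term, and it cannot be replaced by a deterministic potential. We compare $\bar\nu_R$ with an average of independent copies of $\bar\nu_\ell$ instead. For $R>\ell+1$ let $k=\lfloor R/(\ell+1)\rfloor$ and $m=k^d$. Let $G\subset Q_R$ be the union of the $m$ cubes $(\ell+1)z+Q_\ell$, $z\in\{0,\dots,k-1\}^d$. These cubes are at positive distance from each other, so
\[
\bar\nu_{R,\ell}:=(m\ell^d)^{-1}N_G
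\]
is the mean of $m$ independent copies of $\bar\nu_\ell$.

\begin{lemma}\label{l.approx}
Given $\eta\in(0,1)$ and $M>0$, for all sufficiently large $\ell$ we have
\[
\limsup_{R\to\infty}R^{-d}\log\PP\big(\dd(\bar\nu_R,\bar\nu_{R,\ell})>\eta\big)\le-M .
\]
\end{lemma}

\begin{proof}
Choose $r$ with $3r^{-2}\le\eta$, and set $S=S_r(Q_R,G)$ and $E_1=\eta^{-1}+\eta$. If $\ell$ is large, and $R$ is large in terms of $\ell$, then $\#\Lambda(S)\le C_rR^d/\ell$ and $R^d/(m\ell^d)\le1+4d/\ell$. For $|E|\le1/\eta$, relation \eqref{e.ims1} gives
\[
\bar\nu_R(E)\le\bar\nu_{R,\ell}(E+\eta)+R^{-d}N_S(E_1),\qquad
\bar\nu_{R,\ell}(E)\le\bar\nu_R(E)+\frac{4d}{\ell}R^{-d}N_{Q_R}(E_1).
\]
The event in the statement therefore implies that $N_S(E_1)>\eta R^d$ or $N_{Q_R}(E_1)>\eta\ell R^d/(4d)$. We apply Chebyshev's inequality and \eqref{e.vol}, with $t=(M+1)/\eta$ in the first case and $t=1$ in the second. The two probabilities are at most
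\[
\exp\Big(-\big(M+1-C(t,E_1)C_r/\ell\big)R^d\Big)\qquad\text{and}\qquad\exp\Big(-\big(\eta\ell/(4d)-C\big)R^d\Big),
\]
where $C$ does not depend on $\ell$. The claim follows by taking $\ell$ large.
\end{proof}

With this approximation in hand, we can use the classical subadditive method for independent averages; see \cite[Section 6.1]{DZ}.

\begin{proof}[Proof of Theorem~\ref{t.ldp}(b)]
Let $B(\nu,\eta)$ be the open ball in $\cm$. Denote by $\underline s(\nu,\eta)$ and $\overline s(\nu,\eta)$ the lower and upper limits of $R^{-d}\log\PP(\bar\nu_R\in B(\nu,\eta))$ as $R\to\infty$.

\noindent\emph{Step 1: Existence of the rate function.}
Suppose that $\overline s(\nu,\eta)>-\sigma$ with $\sigma>0$. There are arbitrarily large $\ell$ such that $\PP(\bar\nu_\ell\in B(\nu,\eta))\ge e^{-\sigma\ell^d}$. Since balls are convex, independence gives
\[
\PP\big(\bar\nu_{R,\ell}\in B(\nu,\eta)\big)\ge e^{-\sigma m\ell^d}\ge e^{-\sigma R^d}.
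\]
Lemma~\ref{l.approx} with $M=\sigma+1$ then shows that $\underline s(\nu,2\eta)\ge-\sigma$. Thus $\underline s(\nu,2\eta)\ge\overline s(\nu,\eta)$, and we may define
\[
J(\nu)=-\lim_{\eta\downarrow0}\underline s(\nu,\eta)=-\lim_{\eta\downarrow0}\overline s(\nu,\eta).
\]
By \cite[Theorem 4.1.11]{DZ}, the weak large deviation principle holds with rate function $J$.

\noindent\emph{Step 2: Exponential tightness.}
By \eqref{e.vol}, there are constants $b_j$ such that
\[
\PP\big(\bar\nu_R(j)>b_j+M+j\big)\le e^{-(M+j)R^d}
\]
for all integers $j\ge1$, all $M>0$ and all $R\ge1$. The set of $\nu$ such that $\nu(j)\le b_j+M+j$ for every $j$ is relatively compact. A union bound shows that $\bar\nu_R$ is exponentially tight. Hence the full principle holds and $J$ is good \cite[Lemma 1.2.18]{DZ}.

\noindent\emph{Step 3: Convexity.}
Let $\sigma>J(\nu)$, $\sigma'>J(\nu')$ and $\alpha\in(0,1)$. For all large $\ell$, the variable $\bar\nu_\ell$ falls in $B(\nu,\eta)$ and in $B(\nu',\eta)$ with probability at least $e^{-\sigma\ell^d}$ and $e^{-\sigma'\ell^d}$ respectively. We require $\lfloor\alpha m\rfloor$ of the $m$ copies to lie in the first ball, and the others to lie in the second one. For large $R$, their mean is then within $2\eta$ of $\alpha\nu+(1-\alpha)\nu'$. As in Step 1, we get
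\[
\underline s\big(\alpha\nu+(1-\alpha)\nu',4\eta\big)\ge-\alpha\sigma-(1-\alpha)\sigma'.
\]
Letting $\eta\to0$ shows that $J$ is convex.

\noindent\emph{Step 4: Zeros of $J$.}
Relation \eqref{e.ids} implies $J(\mathbf N)=0$. Fix $\eta\in(0,1)$, take $\ell$ as in Lemma~\ref{l.approx} with $M=1$, and set $\mathbf N_\ell=\EE[\bar\nu_\ell]\in\cm$. If $|\bar\nu_{R,\ell}-\mathbf N_\ell|\le\eta$ at the finitely many points $E\in\eta\Z$ with $|E|\le\eta^{-1}+\eta$, then the two functions are $\eta$-close by monotonicity. Since $\bar\nu_\ell(E)$ has exponential moments, Chernoff's bound and Lemma~\ref{l.approx} give
\[
\PP\big(\dd(\bar\nu_R,\mathbf N_\ell)>2\eta\big)\le e^{-cR^d}
\]
for some $c>0$ and all large $R$. By the lower bound for open sets, every zero of $J$ is within $2\eta$ of $\mathbf N_\ell$, and hence within $4\eta$ of $\mathbf N$. As $\eta$ is arbitrary, $\mathbf N$ is the only zero.
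\end{proof}

\end{document}
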